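\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{rhp}{Riemann-Hilbert Problem}

\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\sech}{sech}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand*\dd{\mathop{}\!\mathrm{d}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\chic}{\chi_{\mathrm{c}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}

\title[Small rogue waves of infinite order]{Small rogue waves of infinite order:\\ a short proof of the elliptic asymptotics}
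\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
General rogue waves of infinite order are solutions of the focusing nonlinear Schr\"odinger equation that keep the same $L^2$-norm as their matrix parameter degenerates, although they tend to zero pointwise. Bilman and Miller explained this by showing that, in rescaled coordinates, the solution is exponentially small on one side of a curve and is close to a modulated elliptic wave carrying the whole norm on the other side. We give a shorter proof of their theorem, with the same error terms. The spectral curve is found by completing a square, and the contours by the maximum principle. The amplitude of the wave is determined by two elementary special cases of the model problem, and its norm by one integration by parts.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{General rogue waves of infinite order}
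The focusing nonlinear Schr\"odinger equation
\[
\ii\Psi_T+\tfrac12\Psi_{XX}+|\Psi|^2\Psi=0
\]
has a family of solutions called general rogue waves of infinite order. One of them was proposed in \cite{Suleimanov} as a model for the arrest of collapse by dispersion. They arise as near-field limits of high-order rogue waves \cite{BLM20} and solitons \cite{BB19}. Their basic properties are collected in \cite{BM24}, and their spectral theory is developed in \cite{BLM26}. We recall the definition, with the scaling parameter set to $1$.

Below, $\sigma_2$ and $\sigma_3$ are Pauli matrices, and a star is entrywise complex conjugation. Subscripts $+$ and $-$ mark boundary values from the left and right of a contour. The coefficient of $z^{-1}$ in the expansion of a matrix $\mathbf M(z)$ at infinity is written $\mathbf M^{[1]}$.

\begin{rhp}\label{rhp:P}
Given $(X,T)\in\R^2$ and nonzero $a,b\in\C$, put
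\[
\mathbf G(a,b):=\frac{1}{\sqrt{|a|^2+|b|^2}}\begin{bmatrix}a&b^*\\-b&a^*\end{bmatrix},\qquad \theta:=\Lambda X+\Lambda^2T.
\]
The unknown $2\times2$ matrix $\mathbf P(\Lambda)$ is subject to three conditions.
\begin{itemize}
\item[]\textbf{Analyticity:} $\mathbf P$ is analytic off the unit circle and continuous up to it from each side.
\item[]\textbf{Jump condition:} On the circle, oriented clockwise,
\[
\mathbf P_+=\mathbf P_-\ee^{-\ii(\theta+2/\Lambda)\sigma_3}\mathbf G(a,b)\ee^{\ii(\theta+2/\Lambda)\sigma_3}.
\]
\item[]\textbf{Normalization:} $\mathbf P(\infty)=\mathbb I$.
\end{itemize}
\end{rhp}
There is exactly one solution, and it is real-analytic in $(X,T)$ \cite[Proposition 1.1]{BM24}. The rogue wave is $\Psi(X,T;\mathbf G(a,b)):=2\ii\lim_{\Lambda\to\infty}\Lambda P_{12}(\Lambda)$.

\subsection{Dependence on parameters}
By \cite[Theorem 1.9]{BM24}, the squared $L^2$-norm of $\Psi(\diamond,T)$ is $8$ whenever $ab\neq0$. Yet $\Psi\to0$ pointwise as $a\to0$. Bilman and Miller \cite{BM25} reconciled these facts by finding the asymptotic form of $\Psi$ in this limit. An analogous transition between exponential and elliptic behavior has since been established for the sinh-Gordon Painlev\'e-III equation \cite{MY}. Our subject is the main theorem of \cite{BM25}, for which we know of no other proof. We do not treat the separate result of that paper on the edge of the elliptic region.

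\subsection{Main results}
Define $M>0$, and coordinates $(\chi,\tau)$, by
\[
\fa:=\frac{|a|}{\sqrt{|a|^2+|b|^2}}=\ee^{-2M},\qquad X=M^2\chi,\qquad T=M^3\tau,
\]
and put $\fb:=\sqrt{1-\fa^2}$ and $\vartheta(z):=\chi z+\tau z^2-2z^{-1}$. For $\chi>-(54\tau^2)^{1/3}$ the phase $\vartheta$ has one critical point $\xi$ in the upper half-plane $\C_+$. The equation $\Im\vartheta(\xi)=1$ defines a curve $\chi=\chic(\tau)$; see Section~\ref{s:quiet}.

For a real parameter $\lambda$, set $c:=\chi-\tau^2\lambda$ and
\begin{equation}\label{eq:R}
R(z)^2:=z^4+\tau\lambda z^3+\left(\tfrac14\tau^2\lambda^2-\tfrac12c\lambda\right)z^2-\frac{16\tau}{c^3}z+\frac4{c^2},
\qquad h'(z):=\frac{2\tau z+c}{z^2}R(z).
\end{equation}
When the quartic has no real zeros, we call its zeros $\alpha,\beta\in\C_+$ and $\alpha^*,\beta^*$. We cut $R$ along an arc joining $\alpha$ to $\beta$ in $\C_+$ and along its reflection, and take $R>0$ on $\R$.

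\begin{proposition}[Spectral curve]\label{p:curve}
There is a real-analytic function $\lambda(\chi,\tau)$ on $\chi>\chic(\tau)$ for which $c>0$, the quartic has no real zeros, $\Re\alpha<\Re\beta$, and
\begin{equation}\label{eq:cond}
\int_{\alpha^*}^{\alpha}h'(z)\dd z=2\ii
\end{equation}
along Schwarz-symmetric paths that avoid the cuts and the origin. As $\chi\downarrow\chic(\tau)$, both $\alpha$ and $\beta$ tend to $\xi$, and $h'$ tends to $\vartheta'$.
\end{proposition}

With this $\lambda$, put $g':=h'-\vartheta'$ and
\begin{equation}\label{eq:data}
\Delta:=-\int_\R g'(z)\dd z,\qquad D:=|\alpha-\beta^*|,\qquad m:=\frac{4\Im\alpha\Im\beta}{D^2}=1-\frac{|\alpha-\beta|^2}{D^2}.
\end{equation}
Let $\K=\K(m)$ and $\mathbb E=\mathbb E(m)$ be the complete elliptic integrals, and let $\K':=\K(1-m)$. Set
\[
k:=\frac{\pi D}{\K},\qquad H:=-\frac{2\pi\K'}{\K},\qquad \Theta(w):=\sum_{n\in\mathbb Z}\ee^{\frac12n^2H+nw}.
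\]
Using the same path in $\C_+$, off the cut, for both integrals, define
\[
\phi:=2\vartheta(\alpha)-2\ii-2\int_\alpha^\infty g'(z)\dd z,\qquad w_\infty:=k\int_\alpha^\infty\frac{\dd z}{R(z)}.
\]
Both $\Delta$ and $\phi$ are real. The approximating wave is
\begin{equation}\label{eq:wave}
\breve\Psi(\chi,\tau;M):=-\ii(\Im\alpha+\Im\beta)\,\ee^{-\ii M\phi}\,
\frac{\Theta(\ii\pi)\,\Theta(w_\infty+\ii M\Delta)}{\Theta(w_\infty+\ii\pi)\,\Theta(\ii M\Delta)}.
\end{equation}
In Section~\ref{s:explicit} we check that this does not depend on the path, that it is the function so named in \cite{BM25}, and that $m$ is the parameter called $m_1$ there.

\begin{theorem}[Bilman and Miller {\cite[Theorem 1.4]{BM25}}]\label{t:main}
The following statements hold, with error terms referring to $M\to+\infty$.
\begin{enumerate}
\item[(i)] On each compact subset of $\chi<\chic(\tau)$, the function $M\Psi(M^2\chi,M^3\tau;\mathbf G(a,b))$ is uniformly exponentially small.
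\item[(ii)] Uniformly on each compact subset of $\chi>\chic(\tau)$,
\[
M\Psi(M^2\chi,M^3\tau;\mathbf G(a,b))=\ee^{-\ii\arg(ab)}\breve\Psi(\chi,\tau;M)+O(M^{-1}).
\]
\item[(iii)] We have $0<m<1$, with $m\to1$ as $\chi\downarrow\chic(\tau)$ and $m\to0$ as $\chi\to+\infty$, and
\begin{equation}\label{eq:modulus}
|\breve\Psi|^2=(\Im\alpha+\Im\beta)^2-4\Im\alpha\Im\beta\,\sn^2\Big(\frac{\K}{\pi}(M\Delta+\pi);m\Big).
\end{equation}
\item[(iv)] The points $p=\alpha,\beta,\alpha^*,\beta^*$ solve the Whitham equations of Forest and Lee \cite{FL} for $\ii M^{-1}q_\tau+\frac12M^{-2}q_{\chi\chi}+|q|^2q=0$, namely
\begin{equation}\label{eq:Whitham}
p_\tau+s_pp_\chi=0,\qquad s_p:=-\Re(\alpha+\beta)+\oint_{\mathcal C}\frac{\dd z}{R}\bigg/\oint_{\mathcal C}\frac{\dd z}{(z-p)R}.
\end{equation}
Here $\mathcal C$ is a loop around the segment $[\beta^*,\beta]$, along which $R$ is continued analytically.
\item[(v)] For each $\tau$, the function $\breve\Psi(\diamond,\tau;M)$ belongs to $L^2(\chic(\tau),+\infty)$, and
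\[
\int_{\chic(\tau)}^{+\infty}|\breve\Psi(\chi,\tau;M)|^2\dd\chi=8+O(M^{-1}).
\]
\end{enumerate}
\end{theorem}

\subsection{Relation to earlier work}
We keep the steepest-descent framework \cite{DZ,DVZ} used in \cite{BM25}. From that paper come the initial reduction, the ansatz \eqref{eq:R}--\eqref{eq:cond} and its solution by monotonicity, the lenses and Airy parametrices, the computation of $\Delta_\chi$, the rescaling for large $\chi$, and the idea of expressing the norm through the expansion of $g$ at infinity. None of its results is assumed. The simplification lies in four places.
\begin{enumerate}
\item In \cite{BM25} the parameter $\lambda$ is located by discriminants and resultants, which divide parameter space into as many as nine regions. We use the completed square \eqref{eq:square} and evaluate one polynomial identity at the zero of $2\tau z+c$.
\item The theorems of Jenkins and Teichm\"uller on quadratic differentials are replaced by the maximum principle and by counting the leaves of a tree. The potential-theoretic view of $\Im g$ goes back at least to \cite[Chapter 8]{KMM}.
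\item We write the outer parametrix in the Szeg\H o-kernel form of \cite{KK,Korotkin}. Liouville's theorem then gives \eqref{eq:modulus}, with no duplication formul\ae\ or Landen transformations. Formul\ae\ of the type \eqref{eq:wave}, and their values at half-periods, are found in Bertola and Tovbis \cite{BT}.
\item Part (v) is proved by averaging \eqref{eq:modulus}. The mean density is read off from the exact solution. This removes the Lax pair with moving poles, the theta-function estimates, and the logarithmic expansions of the branch points in \cite{BM25}. It also avoids a step there that appears to need repair; see Remark~\ref{r:sup}.
\end{enumerate}
Our derivation of (iv) follows the method of Flaschka, Forest, and McLaughlin \cite{FFM}.

Besides classical facts about elliptic functions \cite[Chapters 19, 20, 22]{DLMF}, we use two standard tools from \cite[Chapter 7]{Deift} and \cite[Section 7]{DKMVZ}.

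\smallskip\noindent\emph{Small-norm theorem.} Let $\mathbf E$ be bounded and analytic off a finite union $\Sigma$ of compact smooth arcs, with $\mathbf E(\infty)=\mathbb I$ and $\mathbf E_+=\mathbf E_-\mathbf V$. If $\sup\|\mathbf V-\mathbb I\|$ is small enough, then $\mathbf E^{[1]}=O(\sup\|\mathbf V-\mathbb I\|)$. The constants depend only on the length of $\Sigma$ and the $L^2$ norms of its Cauchy operators.

\smallskip\noindent\emph{Airy parametrix.} There is a locally bounded unimodular matrix $\mathbf A(\zeta)$, analytic off four rays oriented toward increasing $\Re\zeta$, whose jumps are
\begin{equation}\label{eq:Airy}
\begin{bmatrix}1&\ee^{-\zeta^{3/2}}\\0&1\end{bmatrix}\ (\zeta>0),\qquad
\begin{bmatrix}1&0\\\ee^{\zeta^{3/2}}&1\end{bmatrix}\ (\arg\zeta=\pm\tfrac{2\pi}3),\qquad
\begin{bmatrix}0&1\\-1&0\end{bmatrix}\ (\zeta<0).
\end{equation}
As $\zeta\to\infty$ it satisfies $\mathbf A=\mathbf A_0(\mathbb I+O(\zeta^{-3/2}))$, where $\mathbf A_0:=2^{-1/2}\zeta^{-\sigma_3/4}\left[\begin{smallmatrix}1&\ii\\\ii&1\end{smallmatrix}\right]$ has only the last of these jumps.

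\section{Asymptotic behavior of $\Psi$ for small $a$}

Let $\mathbf G_0:=\mathbf G(0,b)$. Multiply $\mathbf P$ on the right by $\ee^{-4\ii\sigma_3/\Lambda}$ outside the unit circle, and by $\ee^{-\ii\theta\sigma_3}\mathbf G_0\ee^{\ii\theta\sigma_3}$ inside. Since $\mathbf G_0$ is off-diagonal, the effect on the jump is to replace $2/\Lambda$ by $-2/\Lambda$ and $\mathbf G$ by $\mathbf G_0^{-1}\mathbf G$. Now conjugate by $\ee^{\ii\arg(ab)\sigma_3/2}$ and put $z=M\Lambda$. The resulting matrix $\mathbf S(z)$ has $\mathbf S(\infty)=\mathbb I$ and
\begin{equation}\label{eq:S}
\mathbf S_+=\mathbf S_-\ee^{-\ii M\vartheta\sigma_3}\begin{bmatrix}\fb&-\fa\\\fa&\fb\end{bmatrix}\ee^{\ii M\vartheta\sigma_3},
\qquad q:=2\ii S^{[1]}_{12}=\ee^{\ii\arg(ab)}M\Psi.
\end{equation}
The jump is analytic for $z\ne0$, so we may move it to any clockwise Jordan curve $\Gamma$ around the origin. We always take $\Gamma$ symmetric about $\R$. By Liouville's theorem, $\det\mathbf S=1$ and
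\begin{equation}\label{eq:Schwarz}
\mathbf S(z)=\sigma_2\mathbf S(z^*)^*\sigma_2.
\end{equation}

We also record the usual formula for the density. The jump of $\mathbf S\ee^{-\ii M\chi z\sigma_3}$ is independent of $\chi$. Hence $\mathbf S_\chi\mathbf S^{-1}-\ii Mz\mathbf S\sigma_3\mathbf S^{-1}$ is entire, and its $z^{-1}$ coefficient vanishes. We have $(\mathbf S\sigma_3\mathbf S^{-1})_{11}=1+2S_{12}S_{21}$, and $S^{[1]}_{21}=-S^{[1]*}_{12}$ by \eqref{eq:Schwarz}. Therefore
\begin{equation}\label{eq:density}
|q|^2=\frac{2\ii}{M}\,\partial_\chi S^{[1]}_{11}.
\end{equation}

\subsection{The critical curve and the region $\chi<\chic(\tau)$}\label{s:quiet}
For $\chi>-(54\tau^2)^{1/3}$ the polynomial $z^2\vartheta'=2\tau z^3+\chi z^2+2$ has a pair of simple non-real zeros $\xi,\xi^*$. Writing it as $(2\tau z+2|\xi|^{-2})(z-\xi)(z-\xi^*)$ and comparing coefficients gives
\begin{equation}\label{eq:xi}
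\tau=\frac{2\Re\xi}{|\xi|^4},\qquad \chi=\frac2{|\xi|^2}-2\tau^2|\xi|^4,\qquad \Im\vartheta(\xi)=\frac{4(\Im\xi)^3}{|\xi|^4}.
\end{equation}
The last quantity has $\chi$-derivative $\Im\xi>0$. It tends to $0$ as $\chi\downarrow-(54\tau^2)^{1/3}$, since it equals $\sqrt{8\chi}$ for $\tau=0$, and for $\tau\ne0$ the point $\xi$ tends to a nonzero real number. It tends to $+\infty$ with $\chi$, since $\xi\sim\ii\sqrt{2/\chi}$. So it takes the value $1$ at exactly one point $\chic(\tau)$, which is real-analytic in $\tau$, and $\chic(0)=\frac18$.

\begin{proof}[Proof of Theorem~\ref{t:main}(i)]
Write $\Im\vartheta(z)=N(z)\Im z$, where $N:=\chi+2\tau\Re z+2|z|^{-2}$. If $|\tau|\rho^3\le2$, then $N$ decreases strictly from $+\infty$ along each radius of the disk $|z|\le\rho$. The part of this disk where $N>0$ is therefore star-shaped. Let $\Gamma$ be its boundary. At each point of $\Gamma$, either $N=0$, or $|z|=\rho$ and $N>0$. We choose $\rho$ so that $|\Im\vartheta|<1$ on $\Gamma$.

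If $-(54\tau^2)^{1/3}<\chi<\chic(\tau)$, take $\rho=|\xi|$, which \eqref{eq:xi} permits. On the upper semicircle, with $s=\cos\arg z$,
\[
\Im\vartheta=\rho\sqrt{1-s^2}\,(\chi+2\rho^{-2}+2\tau\rho s).
\]
This is log-concave in $s$ where it is positive. Its maximum is thus the critical value $\Im\vartheta(\xi)<1$.

Now let $\chi\le-(54\tau^2)^{1/3}$. For $\tau\neq0$ take $\rho=(2/|\tau|)^{1/3}$, so that $N\le\chi+(54\tau^2)^{1/3}\le0$ on the circle. For $\tau=0$ take $\rho=4$, so that $\Im\vartheta\le\frac12$ on the upper semicircle.

The strict inequality survives smoothing of $\Gamma$ and small changes of $(\chi,\tau)$. It makes the jump in \eqref{eq:S} exponentially close to $\mathbb I$. The small-norm theorem and compactness finish the proof.
\end{proof}

\subsection{The spectral curve}
Let $\chi>-(54\tau^2)^{1/3}$, and leave $\lambda$ free for now. With $\mu:=c^2\lambda/8$, the quartic in \eqref{eq:R} is
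\begin{equation}\label{eq:square}
R^2=\Big(z^2+\tfrac12\tau\lambda z-\frac{2\mu}c\Big)^2+(1-\mu^2)\Big(\frac4{c^2}-\frac{16\tau}{c^3}z\Big).
\end{equation}
At $\lambda_1:=-2|\xi|^4$, the relations \eqref{eq:xi} give $c=2|\xi|^{-2}$, $\mu=-1$, $R=(z-\xi)(z-\xi^*)$, and $h'=\vartheta'$. Let $[\lambda_1,\lambda_2)$ be the longest interval on which $c>0$ and $R^2>0$ on $\R$.

\begin{lemma}\label{l:interval}
The endpoint $\lambda_2$ is finite, and there $c>0$ and $R^2$ has a nonzero real root. For $\lambda_1<\lambda<\lambda_2$ we have $|\mu|<1$ and $\Re\alpha\ne\Re\beta$.
\end{lemma}
\begin{proof}
If $\mu=1$ and $c>0$, then \eqref{eq:square} has real roots. So $\mu<1$ on the interval, which bounds $\lambda_2$ when $\tau=0$. When $\tau\neq0$, the value of $R^2$ at $z=\tau$ tends to $-\infty$ as $c\downarrow0$, so a real root appears before $c$ vanishes. The root is not $0$, because $R(0)^2=4/c^2$. Also $\mu>-1$, because $\mu$ increases with $\lambda$ while $\lambda<0$.

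Suppose that $\Re\alpha=\Re\beta$. Then $R^2$ is even about $z=-\tau\lambda/4$. The square in \eqref{eq:square} is even about the same point, so $\tau=0$ and the roots are purely imaginary. But for $\tau=0$, \eqref{eq:square} is positive on the imaginary axis.
\end{proof}

We label the roots so that $\Re\alpha<\Re\beta$. In particular they are distinct, and $0<m<1$. Multiplying out gives, for some constant $C_2$,
\[
z^4h'^2=z^4(2\tau z+\chi)^2+4\tau(2-g_1)z^3+C_2z^2+4,
\]
where
\begin{equation}\label{eq:g1}
g_1:=2(1+\mu)+\frac{16\tau^2}{c^3}(1-\mu^2).
\end{equation}
Since $cR(0)=2$, it follows that $g'=h'-\vartheta'$ is analytic at $0$, and that
\[
g'=-g_1z^{-2}+O(z^{-3}),\qquad z\to\infty.
\]
For $\tau=0$ this expansion is immediate from \eqref{eq:R}. Note that $g_1>0$ for $\lambda_1<\lambda<\lambda_2$.

The counterclockwise periods of $g'\dd z$ and $\dd z/R$ around the upper cut equal their integrals over $\R$, so they are real. Thus $\Im h(z):=\Im\int_{x_0}^zh'$ is single-valued in the cut upper half-plane and does not depend on the base point $x_0\in\R\setminus\{0\}$. The period is twice an integral from $\alpha$ to $\beta$, so $\Im h(\alpha)=\Im h(\beta)$. The same remarks apply to $\dd z/R$, for which
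\begin{equation}\label{eq:periods}
\Im\int_{x_0}^\alpha\frac{\dd z}R=\Im\int_{x_0}^\beta\frac{\dd z}R=\frac{\K}{D},\qquad \int_\R\frac{\dd z}R=\frac{4\K'}D.
\end{equation}
To see this, use the M\"obius map $z\mapsto x$ that takes $\alpha^*,\alpha,\beta^*$ to $0,1,\infty$. It takes $\beta$ to $1/m$, and
\[
\frac{\dd z^2}{R^2}=-\frac{1}{D^2}\,\frac{\dd x^2}{x(1-x)(1-mx)}.
\]
The integrals over $[0,1]$ and $[1,1/m]$ give \eqref{eq:periods} up to sign. The last sign is right because $R>0$ on $\R$. For the first, take a straight cut. On the open vertical segment from $\Re\alpha$ to $\alpha$, the factor $(z-\alpha)(z-\alpha^*)$ is positive and $(z-\beta)(z-\beta^*)$ is not real. So $R^2$ is never negative there, and $\Re R>0$.

\subsection{Integral condition}
Condition \eqref{eq:cond} says that $f(\lambda):=\Im h(\alpha)$ equals $1$.

\begin{lemma}\label{l:monotone}
On $(\lambda_1,\lambda_2)$ the function $f$ decreases from $\Im\vartheta(\xi)$ to $0$, and $f'<0$.
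\end{lemma}
\begin{proof}
The function $\partial_\lambda h'=\partial_\lambda g'$ is analytic at $0$ and is $O(z^{-2})$ at infinity. The polynomial $z^2R\,\partial_\lambda h'$ is therefore a multiple of $z^2$:
\begin{equation}\label{eq:dlambda}
-\tau^2R^2+\tfrac12(2\tau z+c)\,\partial_\lambda(R^2)=-C_0z^2,\qquad\text{that is,}\qquad \partial_\lambda h'=-\frac{C_0}R.
\end{equation}
If $\tau\ne0$, evaluation at the real point $z_*=-c/(2\tau)$ gives $C_0=\tau^2R(z_*)^2/z_*^2>0$. If $\tau=0$, then $C_0=\chi^2/4>0$. This holds at $\lambda=\lambda_1$ as well. Since $h'(\alpha)=0$, \eqref{eq:periods} gives $f'=-C_0\K/D<0$.

As $\lambda\downarrow\lambda_1$, we have $g'\to0$ and $\alpha\to\xi$, so $f\to\Im\vartheta(\xi)$. As $\lambda\uparrow\lambda_2$, one of $\alpha,\beta$ tends to a nonzero real point. Integrating $h'$ vertically up to that root shows that $f\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:curve}]
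For $\chi>\chic(\tau)$ we have $\Im\vartheta(\xi)>1$, so $f=1$ at exactly one $\lambda\in(\lambda_1,\lambda_2)$. This interval is the one used in \cite{BM25}, where it is the fiber of the region $R_{12}$. The set of $(\chi,\tau,\lambda)$ with $\lambda_1<\lambda<\lambda_2$ is open. On it $f$ is real-analytic, because $4\ii f=\pm\oint_{\mathcal C}h'\dd z$. The implicit function theorem shows that $\lambda(\chi,\tau)$ is real-analytic.

For each small $\nu>0$, the inequality $f(\lambda_1+\nu)<1$ holds on the critical curve, and hence near it. So $\lambda-\lambda_1\to0$ as $\chi\downarrow\chic(\tau)$.
\end{proof}

From now on $\chi>\chic(\tau)$ and $\lambda=\lambda(\chi,\tau)$.

\subsection{Construction of the contours and of $g(z)$}
The function $\Im h-1$ vanishes at $\alpha$ and $\beta$, and its continuation across the cut is its negative. Hence $U:=|\Im h-1|$ is continuous and subharmonic in $\C_+$, and does not depend on where the cut lies. Let $Z\subset\C_+$ be its zero set.

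\begin{lemma}\label{l:contours}
The set $Z$ contains an arc $\Gamma_{\alpha\to\beta}$ from $\alpha$ to $\beta$. With the cut placed on this arc, the following hold.
\begin{enumerate}
\item[(a)] $\Im h>1$ on both sides of the cut.
\item[(b)] There are disjoint arcs joining $\alpha$ to the negative real axis and $\beta$ to the positive real axis, on which $|\Im h|<1$ except at $\alpha$ and $\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
The only zeros of $h'$ in $\C_+$ are $\alpha$ and $\beta$. So $Z$ consists of analytic arcs, three of which meet at each of these two points and none elsewhere. It stays away from $\R\setminus\{0\}$, where $U=1$.

Near $0$, the function $h$ has a simple pole and is real on $\R$, so $Z$ has two ends at $0$. Near $\infty$ there is a real conformal coordinate $\zeta=z+O(1)$ in which, up to a real constant, $h=\tau\zeta^2$ if $\tau\ne0$ and $h=\chi\zeta$ if $\tau=0$. So $Z$ has two ends at $\infty$. By the maximum principle for $U$, there is no closed curve in $Z$.

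Thus $Z$ is a forest with two trivalent vertices and four leaves. Each of its trees has two more leaves than trivalent vertices, so there is only one tree. It has the shape of the letter H, with a crossbar joining $\alpha$ and $\beta$. Put the cut on the crossbar.

The tree divides $\C_+$ into four simply connected faces. In cyclic order they are $\Omega_-,\Omega_0,\Omega_+,\Omega_\infty$. Here $\Omega_\pm$ borders the positive or negative real axis, while $\Omega_0$ and $\Omega_\infty$ lie between the two ends at $0$ and at $\infty$. We have $\Im h<1$ in $\Omega_\pm$, and the local forms of $h$ show that $\Im h>1$ in $\Omega_0$ and $\Omega_\infty$.

The crossbar separates two opposite faces. Suppose these are $\Omega_\pm$. Then $\Im h=1-U$ near its interior points, so $\Im g=\Im h-\Im\vartheta$ is bounded and superharmonic in $\C_+\setminus\{\alpha,\beta\}$. It vanishes on $\R$ and at $\infty$, so it is nonnegative. This contradicts $\Im g(\ii t)\sim-g_1/t$ as $t\to+\infty$, since $g_1>0$. So (a) holds, and each face $\Omega_\pm$ has exactly one vertex $p_\pm$ on its boundary.

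Join $p_\pm$ to the real axis inside $\Omega_\pm$. The level set $\Im h=-\frac12$ in $\C_+$ has no singular points, no closed curves, no ends at $0$, and at most two ends at $\infty$. It is therefore empty or a single arc. If one of our paths meets it, we follow the level arc between the first and last meeting points. After smoothing, this gives arcs on which $|\Im h|<1$.

It remains to show that $p_-=\alpha$. Near $p=p_\pm$ there is a conformal coordinate $\varphi_p$, negative on the cut, such that
\begin{equation}\label{eq:varphi}
\varphi_p(z)^{3/2}=2\ii\int_p^zh',\qquad\text{and hence}\qquad \Im h=1-\tfrac12\Re\varphi_p^{3/2}.
\end{equation}
We let our arcs end along $\varphi_p>0$. The coordinate $\varphi_p$ varies continuously with $(\chi,\tau)$, and away from the vertex the inequality $\Im h<1$ is strict. So the arc from the negative axis to $p_-$ persists under perturbation, and $p_-$ is continuous in $(\chi,\tau)$.

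For $\tau=0$, the reflection $z\mapsto-z^*$ exchanges the disjoint faces $\Omega_\pm$. Hence $\Omega_-$ lies in the left half-plane and $p_-=\alpha$. The region $\chi>\chic(\tau)$ is connected and $\Re\alpha<\Re\beta$ throughout it, so $p_-=\alpha$ everywhere.
\end{proof}

The three arcs and their reflections form a clockwise Jordan curve around the origin,
\[
\Gamma=\Gamma_{\alpha^*\to\alpha}\cup\Gamma_{\alpha\to\beta}\cup\Gamma_{\beta\to\beta^*}\cup\Gamma_{\beta^*\to\alpha^*}.
\]
Let $\Sigma_g$ be the union of the last three of these arcs. On $\C\setminus\Sigma_g$ define $g(z):=\int_\infty^zg'$ and $h:=\vartheta+g$. Then $g(z^*)=g(z)^*$ and $h(\alpha)=\ii+\frac12\phi$, with $\phi$ real by \eqref{eq:cond}. Moreover,
\begin{equation}\label{eq:hjumps}
h_++h_-=\begin{cases}\phi+2\ii&\text{on }\Gamma_{\alpha\to\beta},\\ \phi-2\ii&\text{on }\Gamma_{\beta^*\to\alpha^*},\end{cases}
\qquad h_+-h_-=\Delta\quad\text{on }\Gamma_{\beta\to\beta^*}.
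\end{equation}

\subsection{Further properties of the spectral curve}
\subsubsection{Modulation equations}
By \eqref{eq:hjumps}, the function $(h_\chi-\frac12\phi_\chi)/R$ has only the additive jump $\Delta_\chi/R$, on $\Gamma_{\beta\to\beta^*}$. It has at worst inverse square-root singularities at the branch points, and it behaves like $z^{-1}$ at infinity. Cauchy's formula gives $\Delta_\chi\int_\beta^{\beta^*}\dd z/R=-2\pi\ii$. By \eqref{eq:periods},
\begin{equation}\label{eq:k}
\Delta_\chi=k=\frac{\pi D}{\K}>0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:main}(iv)]
The functions $P_1:=R\,\partial_\chi h'$ and $P_2:=R\,\partial_\tau h'$ are real polynomials, with
\[
P_1/R=1+O(z^{-2}),\qquad P_2/R=2z+O(z^{-2}),\qquad z\to\infty.
\]
Both quotients integrate to zero around $\mathcal C$, because $\oint_{\mathcal C}h'\dd z$ is constant. These are the normalized differentials of modulation theory.

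Let $p$ be a branch point and $a_p:=(R^2)'(p)$. By \eqref{eq:R},
\[
(P_1(p),P_2(p))=-\frac{(2\tau p+c)\,a_p}{2p^2}\,(p_\chi,p_\tau).
\]
Put $r_3:=\Re(\alpha+\beta)$. Then $P_1=z^2-r_3z+\cdots$, so $P_1(p)=0$ would force $2\Re p=r_3$, contrary to $\Re\alpha\ne\Re\beta$. Therefore $p_\tau=(P_2(p)/P_1(p))\,p_\chi$. This is the form in which the equations appear in \cite{FL}, up to the normalization of time.

To reach \eqref{eq:Whitham}, note that $P_2/R-R'-r_3P_1/R$ is $O(z^{-2})$, hence a constant multiple of $1/R$. Its $\mathcal C$-period is zero, so it vanishes. This gives $P_2(p)=\frac12a_p+r_3P_1(p)$, and also $\Delta_\tau=r_3\Delta_\chi$. Next,
\[
R\frac{\dd}{\dd z}\frac{R}{z-p}-P_1=-\frac{a_p}{2(z-p)}-P_1(p),
\]
because the left side is rational, is bounded at infinity, and has this expansion at its only pole $p$. Divide by $R$ and integrate around $\mathcal C$. The result is $P_2(p)/P_1(p)=-s_p$.
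\end{proof}

\subsubsection{The two ends of the elliptic region}
\begin{lemma}\label{l:ends}
Fix $\tau$. The functions $D$ and $m$ have bounded variation on $(\chic,+\infty)$, and:
\begin{enumerate}
\item[(a)] As $\chi\downarrow\chic$, we have $m\to1$, $g_1\to0$, and $\Delta\downarrow0$. The function $\ln((1-m)/\Delta)$ has bounded variation near $\chic$.
\item[(b)] As $\chi\to+\infty$, we have $m\to0$ and $g_1\to4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Near $\chic$, regard $\chi$ and $\nu:=\lambda-\lambda_1$ as independent variables. The quantities $\Delta$, $\alpha+\beta$, and $\omega:=(\alpha-\beta)^2$ are real-analytic in them near $(\chic,0)$. On $\nu=0$ we have $\Delta=\omega=g_1=0$.

By \eqref{eq:dlambda}, on $\nu=0$ we also have $\Delta_\nu=C_0\int_\R\dd z/R>0$ and $\partial_\nu(R^2)(\xi)\ne0$. Since
\[
R(\xi)^2=\tfrac14\left[(2\xi-\alpha-\beta)^2-\omega\right](\xi-\alpha^*)(\xi-\beta^*),
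\]
the latter means that $\omega_\nu\ne0$. Hence $(\chi,\Delta)$ are analytic coordinates, and $\omega/\Delta$ is analytic and nonzero. Now
\[
D^2=(\Im(\alpha+\beta))^2+\tfrac12(|\omega|+\Re\omega),\qquad 1-m=|\omega|/D^2.
\]
So $D$, $m$, and $\ln((1-m)/\Delta)$ are Lipschitz functions of $(\chi,\Delta)$ for $\Delta\ge0$. Along the solution of \eqref{eq:cond}, $\nu\to0$ as $\chi\downarrow\chic$, and $\Delta$ is monotone by \eqref{eq:k}. This proves (a) and the bounded variation near $\chic$.

For large $\chi$, the value $\lambda=1$ would give $\mu>1$. So $\lambda<1$ and $c\ge\chi-\tau^2$, and $\delta:=(2/c)^{1/2}$ tends to $0$. Put $z=\delta w$ and $\epsilon:=\tau\delta^3$. Then $R^2=\delta^4Q(w)$, where
\[
Q=(w^2+\epsilon\mu w-\mu)^2+(1-\mu^2)(1-2\epsilon w),
\]
and \eqref{eq:cond} becomes
\[
\mathcal I(\epsilon,\mu):=\Im\int_{-1}^{\alpha/\delta}(1+\epsilon w)\sqrt{Q}\,\frac{\dd w}{w^2}=\frac\delta2.
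\]
Lemma~\ref{l:monotone} with $\tau=0$ shows that $\mathcal I(0,\mu)>0$ for $-1\le\mu<1$. By continuity, $\mu\to1$. Thus $Q\to(w^2-1)^2$, $\alpha/\delta\to-1$, and $\beta/\delta\to1$. Now \eqref{eq:data} and \eqref{eq:g1} give (b).

Near $(\epsilon,\mu)=(0,1)$, the quantity $\pm4\ii\mathcal I$ is the integral of the same differential over $|w+1|=\frac12$. It is analytic there. At $(0,1)$ it vanishes, and its $\mu$-derivative is $-\oint\dd w/(w^2-1)\ne0$. So $\mu$ is an analytic function of $\delta$ at $0$, and $\chi=2\delta^{-2}+2\tau^2\mu\delta^4$ is monotone for small $\delta$. The sum and product of each conjugate pair of roots of $Q$ are analytic in $\delta$. Hence $D$ and $m$ are analytic in $\delta^{1/2}$ at $0$, and have bounded variation near $\chi=+\infty$. Between the two ends they are smooth.
\end{proof}

\subsection{Use of $g(z)$}
Place the jump of $\mathbf S$ on $\Gamma$. Set $\eta:=h-h(\alpha)$ and
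\begin{equation}\label{eq:T}
\mathbf T:=\ee^{\ii M\phi\sigma_3/2}\,\mathbf S\,\ee^{\ii M(g-\phi/2)\sigma_3}.
\end{equation}
This matrix has the symmetry \eqref{eq:Schwarz}. We work in $\C_+$ and extend each construction by that symmetry. The jump of $\mathbf T$ is
\begin{equation}\label{eq:VT}
\ee^{-\ii M\eta_-\sigma_3}\begin{bmatrix}\fb&-1\\\fa^2&\fb\end{bmatrix}\ee^{\ii M\eta_+\sigma_3}.
\end{equation}
On $\Gamma_{\alpha^*\to\alpha}$ and $\Gamma_{\beta\to\beta^*}$, its off-diagonal entries have moduli $\ee^{-2M(1\mp\Im h)}$. Away from the branch points, Lemma~\ref{l:contours}(b) makes the jump exponentially close to $\mathbb I$ on the first arc and to $\ee^{\ii M\Delta\sigma_3}$ on the second.

On $\Gamma_{\alpha\to\beta}$ we have $\eta_++\eta_-=0$. Since $\fa^2+\fb^2=1$, the jump there equals $\mathbf L_-\mathbf J\mathbf L_+$, where
\[
\mathbf J:=\begin{bmatrix}0&-1\\1&0\end{bmatrix},\qquad \mathbf L:=\begin{bmatrix}1&0\\-\fb\ee^{2\ii M\eta}&1\end{bmatrix}.
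\]
Open a lens around $\Gamma_{\alpha\to\beta}$ whose two boundary arcs lie in $\Omega_\infty$ and $\Omega_0$ and follow $\arg\varphi_p=\pm\frac23\pi$ near $p=\alpha,\beta$. Put $\mathbf O:=\mathbf T\mathbf L^{-1}$ in its left half, $\mathbf O:=\mathbf T\mathbf L$ in its right half, and $\mathbf O:=\mathbf T$ outside the lens and its reflection.

Then $\mathbf O$ has jump $\mathbf J$ on both cuts. On the lens boundaries, oriented from $\alpha$ to $\beta$, its jump is $\mathbf L$. This is exponentially close to $\mathbb I$ away from the branch points, since $\Im\eta>0$ there.

\subsection{Outer parametrix}
Neglecting the small jumps leads to the following problem, with $y=M\Delta$.

\begin{rhp}\label{rhp:F}
For $y\in\R$, the unknown $2\times2$ matrix $\mathbf F(z)$ is subject to three conditions.
\begin{itemize}
\item[]\textbf{Analyticity:} $\mathbf F$ is analytic off $\Sigma_g$. It is continuous up to $\Sigma_g$ from each side, except that $\mathbf F=O(|z-p|^{-1/4})$ at each branch point $p$.
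\item[]\textbf{Jump conditions:} $\mathbf F_+=\mathbf F_-\mathbf J$ on the two cuts, and $\mathbf F_+=\mathbf F_-\ee^{\ii y\sigma_3}$ on $\Gamma_{\beta\to\beta^*}$.
\item[]\textbf{Normalization:} $\mathbf F(\infty)=\mathbb I$.
\end{itemize}
\end{rhp}
By Liouville's theorem a solution is unimodular and unique, so it has the symmetry \eqref{eq:Schwarz}. To construct it, define on $\C\setminus\Sigma_g$
\[
A(z):=\frac k2\int_\alpha^z\frac{\dd s}{R(s)},\qquad r(z):=R(z)^{1/2}=z+O(1).
\]
Put $A_\infty:=A(\infty)=\frac12w_\infty$. By \eqref{eq:periods}, $\Im A_\infty=-\frac\pi2$, and the jumps are
\[
\begin{array}{lll}
\Gamma_{\alpha\to\beta}:&A_+=-A_-,&r_+^{-1}=\ii r_-^{-1},\\[2pt]
\Gamma_{\beta\to\beta^*}:&A_+=A_-+H,&r_+^{-1}=-r_-^{-1},\\[2pt]
\Gamma_{\beta^*\to\alpha^*}:&A_+=-A_--2\pi\ii,\quad&r_+^{-1}=-\ii r_-^{-1}.
\end{array}
\]
Let $\mathcal L$ be the lattice generated by $2\pi\ii$ and $H$. The function $\Theta$ is even and $2\pi\ii$-periodic, and $\Theta(w+H)=\ee^{-H/2-w}\Theta(w)$. Its zeros are simple and form the set $\mathcal K+\mathcal L$, where $\mathcal K:=\ii\pi+\frac12H$. The odd theta function $\Theta_1(w):=\ee^{w/2}\Theta(w+\mathcal K)$ vanishes exactly on $\mathcal L$. The quotient
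\[
\mathcal S(w):=\frac{\Theta(w-\ii y)}{\Theta_1(w)}\qquad\text{obeys}\qquad \mathcal S(w+2\pi\ii)=-\mathcal S(w),\quad \mathcal S(w+H)=-\ee^{\ii y}\mathcal S(w).
\]
Comparison with the table shows that, for any constant $v$, the row $r^{-1}\big(\mathcal S(A-v),\ \ii\mathcal S(-A-v)\big)$ has the required jumps. We take $v=\pm A_\infty$ and set
\begin{equation}\label{eq:F}
\mathbf F:=-\frac{k\,\Theta_1'(0)}{2\,\Theta(\ii y)\,r}
\begin{bmatrix}\mathcal S(A-A_\infty)&\ii\mathcal S(-A-A_\infty)\\ \ii\mathcal S(A+A_\infty)&-\mathcal S(A_\infty-A)\end{bmatrix}.
\end{equation}
Here $\Theta(\ii y)\neq0$ because $y$ is real. The Abel map $(z,\pm R)\mapsto\pm A(z)$ is a bijection of the elliptic curve onto $\C/\mathcal L$. Hence $w_\infty\notin\mathcal L$, and the denominators $\Theta_1$ in \eqref{eq:F} have no zeros at finite $z$. Finally, $A-A_\infty\sim-k/(2z)$ gives $\mathbf F(\infty)=\mathbb I$.

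So \eqref{eq:F} solves the problem. It is $2\pi$-periodic in $y$, so its bounds are uniform in $M$. Expansion at infinity gives
\begin{equation}\label{eq:psi}
\psi(y):=2\ii F^{[1]}_{12}=-\frac{k\,\Theta_1'(0)}{\Theta_1(w_\infty)}\cdot\frac{\Theta(w_\infty+\ii y)}{\Theta(\ii y)}.
\end{equation}

\subsection{Inner parametrices and error estimation}
For $p=\alpha,\beta$, let $\mathcal D_p$ be a small fixed neighborhood $|\varphi_p|<\text{const}$, and put $\zeta:=M^{2/3}\varphi_p$. In $\mathcal D_\alpha$ let $\mathbf C:=\mathbb I$. In $\mathcal D_\beta$ let $\mathbf C:=\ee^{\mp\ii M\Delta\sigma_3/2}\sigma_3$ on the $\pm$ side of $\Gamma$. By \eqref{eq:varphi} and \eqref{eq:hjumps},
\[
\zeta^{3/2}=2\ii M\eta\quad\text{in }\mathcal D_\alpha,\qquad \zeta^{3/2}=2\ii M\left(\eta\mp\tfrac12\Delta\right)\quad\text{in }\mathcal D_\beta.
\]
Orient all arcs toward increasing $\Re\zeta$, which reverses those in $\mathcal D_\alpha$. The jumps of $\mathbf O\mathbf C$ then become exactly \eqref{eq:Airy} if we replace $\fb$ by $1$ and $\fa^2$ by $0$. These replacements change the jumps by exponentially small amounts.

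The matrices $\mathbf F\mathbf C$ and $\mathbf A_0(\zeta)$ have the same jump in $\mathcal D_p$. So $\mathbf F\mathbf C\mathbf A_0(\zeta)^{-1}$ has none. Its singularity at $p$ is at worst an inverse square root, and is thus removable. Define
\[
\breve{\mathbf O}:=\mathbf F\,\mathbf C\,\mathbf A_0(\zeta)^{-1}\mathbf A(\zeta)\,\mathbf C^{-1}\quad\text{in }\mathcal D_p.
\]
Extend this to the reflected neighborhoods by symmetry, and put $\breve{\mathbf O}:=\mathbf F$ elsewhere. The matrices $\breve{\mathbf O}^{\pm1}$ are bounded by a power of $M$.

The error $\mathbf E:=\mathbf O\breve{\mathbf O}^{-1}$ has no jump on the cuts. On the boundaries of the four neighborhoods its jump is $\mathbb I+O(\zeta^{-3/2})=\mathbb I+O(M^{-1})$. On all other arcs its jump is exponentially close to $\mathbb I$. By the small-norm theorem, $\mathbf E^{[1]}=O(M^{-1})$.

This estimate is locally uniform in $(\chi,\tau)$. Indeed, $\varphi_p$ and $\mathbf F$ depend continuously on the parameters, and outside the neighborhoods we used only strict inequalities on compact arcs. Slight deformations of the same contours therefore serve for all nearby parameters.

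For large $z$ we have $\mathbf T=\mathbf E\mathbf F$ and $g=g_1/z+O(z^{-2})$. By \eqref{eq:T}, uniformly on compact subsets of $\chi>\chic(\tau)$,
\begin{equation}\label{eq:result}
q=\ee^{-\ii M\phi}\psi(M\Delta)+O(M^{-1}),\qquad S^{[1]}_{11}=-\ii Mg_1+O(1).
\end{equation}

\subsection{Properties of $\breve\Psi$}
\subsubsection{Explicit formul\ae}\label{s:explicit}
\begin{proof}[Proof of Theorem~\ref{t:main}(ii) and (iii)]
For $y=0$ and $y=\pi$, all jumps of $\mathbf F$ are powers of $\mathbf J=\ee^{\pi\mathbf J/2}$. In these cases the solution is elementary:
\[
\mathbf F=\ee^{\ell(z)\mathbf J},\qquad \ell(z):=\frac\ii4\sum_pn_p\log(z-p),\qquad \ell(\infty)=0.
\]
Here the signs $n_p$ for $p=\alpha,\beta,\beta^*,\alpha^*$ are $(1,-1,1,-1)$ if $y=0$, and $(1,1,-1,-1)$ if $y=\pi$. Indeed, the jump of $\ell$ on each arc of $\Sigma_g$ is $\frac\pi2$ times the sum of the preceding $n_p$. Since $F_{12}=-\sin\ell$, we find $\psi=-\frac12\sum n_pp$. That is,
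\begin{equation}\label{eq:half}
\psi(0)=\ii(\Im\beta-\Im\alpha),\qquad \psi(\pi)=-\ii(\Im\alpha+\Im\beta).
\end{equation}
The second value is nonzero and fixes the constant in \eqref{eq:psi}. It shows that $\ee^{-\ii M\phi}\psi(M\Delta)=\breve\Psi$. With \eqref{eq:result}, this proves (ii).

Since $w_\infty^*=w_\infty+2\pi\ii$, for real $y$ the function $|\psi(y)|^2$ is a constant multiple of
\[
\frac{\Theta(w_\infty+\ii y)\,\Theta(w_\infty-\ii y)}{\Theta(\ii y)^2}.
\]
For complex $y$ this is an elliptic function with periods $2\pi$ and $\ii H$. Modulo periods, its only possible pole is at $y=\pi+\frac12\ii H$, and has order at most two. The function $\sn^2(\K(y+\pi)/\pi;m)$ has the same periods and a double pole at the same point. By Liouville's theorem, $|\psi|^2$ is an affine function of it. Now $\sn^2$ equals $1$ at $y=0$ and $0$ at $y=\pi$, so \eqref{eq:half} gives \eqref{eq:modulus}. The limits of $m$ were found in Lemma~\ref{l:ends}.
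\end{proof}

Adding a counterclockwise loop around the cut to the path from $\infty$ to $\alpha$ changes $(\phi,w_\infty)$ by $(-2\Delta,2H)$. This leaves \eqref{eq:wave} unchanged, so the formula does not depend on the path.

We now match the notation of \cite{BM25}. The branch points lie on a circle centered on $\R$. If $\alpha$ and $\beta$ have polar angles $\theta_\alpha$ and $\theta_\beta$ about its center, then \eqref{eq:data} reads
\[
m=\frac{\sin\theta_\alpha\sin\theta_\beta}{\sin^2(\frac12(\theta_\alpha+\theta_\beta))},
\]
which is the parameter $m_1$ of that paper. The wave is given there as
\begin{equation}\label{eq:theirs}
\ii(\Im\beta-\Im\alpha)\,\ee^{-\ii M\phi}\,
\frac{\Theta(A_\infty-A(z_0)-\mathcal K+\ii M\Delta)\,\Theta(A_\infty+A(z_0)+\mathcal K)}{\Theta(A_\infty-A(z_0)-\mathcal K)\,\Theta(A_\infty+A(z_0)+\mathcal K-\ii M\Delta)},
\end{equation}
where $z_0$ is the real point on the line through $\alpha$ and $\beta$. When $\Im\alpha=\Im\beta$, this is to be read as a limit.

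For $y=0$ and real $z$ we have $\ell=-\frac12\arg\frac{z-\alpha}{z-\beta}$, so $F_{12}(z_0)=0$. By \eqref{eq:F}, this means that $A_\infty+A(z_0)+\mathcal K\in\mathcal L$. Quasi-periodicity then reduces \eqref{eq:theirs} to
\[
\psi(0)\,\ee^{-\ii M\phi}\,\frac{\Theta(0)\,\Theta(w_\infty+\ii M\Delta)}{\Theta(w_\infty)\,\Theta(\ii M\Delta)},
\]
which equals $\breve\Psi$ by \eqref{eq:psi}.

\subsubsection{$L^2$-norm}
Fix $\tau$. Since $4\Im\alpha\Im\beta=mD^2$, formula \eqref{eq:modulus} says that
\[
|\breve\Psi|^2=\bar\rho+D^2\Big(\dn^2(u;m)-\frac{\mathbb E}{\K}\Big),\qquad u:=\frac\K\pi(y+\pi),\quad y=M\Delta,
\]
where $\bar\rho=\bar\rho(\chi)$ is independent of $M$.

\begin{lemma}\label{l:average}
There is a constant $C=C(\tau)$ such that, for all $M>0$ and all $\chic<\chi_1<\chi_2$,
\[
\left|\int_{\chi_1}^{\chi_2}\big(|\breve\Psi|^2-\bar\rho\big)\dd\chi\right|\le\frac CM.
\]
\end{lemma}
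\begin{proof}
Let $W(y,m):=\int_0^u(\dn^2(t;m)-\mathbb E/\K)\dd t$ be Jacobi's zeta function. It is smooth for $0\le m<1$ and $2\pi$-periodic in $y$, and $|W|\le\mathbb E\le\frac\pi2$. By \eqref{eq:k},
\begin{equation}\label{eq:parts}
M\big(|\breve\Psi|^2-\bar\rho\big)=\frac{\dd}{\dd\chi}(DW)-D_\chi W-Dm_\chi W_m,
\end{equation}
with $W$ and $W_m$ evaluated at $(M\Delta,m)$. By Lemma~\ref{l:ends}, the first two terms have bounded integrals. So does the third, outside any fixed neighborhood of $\chic$, because there $m$ stays away from $1$.

Near $\chic$, put $\kappa:=\K/(2\K')$. We use the classical expansion of $\dn^2$ as a train of solitons (see, e.g., \cite{Toda}), in its integrated form
\[
\K'W=-\frac{y+\pi}2+\frac\pi2\sum_{n\in\mathbb Z}\tanh\big(\kappa(y+\pi-2\pi n)\big),
\]
where the terms $\pm n$ are paired. To verify it, note that both sides vanish at $u=0$. Their $u$-derivatives are elliptic, with periods $2\K$ and $2\ii\K'$, the same principal parts, and mean zero on $\R$.

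The $\kappa$-derivative of the right side is at most $\frac\pi2\Phi_\kappa(y)$ in modulus, where
\[
\Phi_\kappa(y):=\sum_{n\text{ odd}}|y-n\pi|\sech^2\big(\kappa(y-n\pi)\big).
\]
This function is $2\pi$-periodic in $y$, decreasing in $\kappa$, and bounded for $\kappa\ge1$. Its integral over a period is $\int_\R|x|\sech^2(\kappa x)\dd x=O(\kappa^{-2})$. On $[0,\frac\pi2]$ it is itself $O(\kappa^{-2})$. Hence
\begin{equation}\label{eq:mean}
\frac1Y\int_0^Y\Phi_\kappa(y)\dd y\le\frac{C}{\kappa^2}\qquad\text{for all }Y>0,\ \kappa\ge1.
\end{equation}

Both $\K'$ and $2\pi\kappa+\ln(1-m)$ are analytic in $m$ at $m=1$, the latter by the series for the complementary nome $\ee^{-2\pi\kappa}$. By Lemma~\ref{l:ends}(a), the function $2\pi\kappa+\ln\Delta$ therefore has bounded variation near $\chic$. Up to a bounded quantity, the integral of $|Dm_\chi W_m|$ near $\chic$ is thus at most a constant times $\int\Phi_\kappa(M\Delta)\dd\Delta/\Delta$.

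For $j\ge j_0$, with $j_0$ large, we have $\kappa\ge j/7$ whenever $\Delta\le\ee^{-j}$. Splitting the range into the intervals $[\ee^{-j-1},\ee^{-j}]$ and applying \eqref{eq:mean}, we get
\[
\int_0^{\ee^{-j_0}}\Phi_\kappa(M\Delta)\frac{\dd\Delta}\Delta
\le\sum_{j\ge j_0}\ee^{j+1}\int_0^{\ee^{-j}}\Phi_{j/7}(M\Delta)\dd\Delta
\le49\,\ee\,C\sum_{j\ge j_0}\frac1{j^2}.
\]
This bound is finite and independent of $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(v)]
Fix $\chic<\chi_1<\chi_2$. By \eqref{eq:density} and \eqref{eq:result},
\[
\int_{\chi_1}^{\chi_2}|\breve\Psi|^2\dd\chi=\int_{\chi_1}^{\chi_2}|q|^2\dd\chi+O(M^{-1})=2g_1(\chi_2)-2g_1(\chi_1)+O(M^{-1}).
\]
Let $M\to+\infty$ and use Lemma~\ref{l:average}. This gives the exact identity
\[
\int_{\chi_1}^{\chi_2}\bar\rho\dd\chi=2g_1(\chi_2)-2g_1(\chi_1).
\]
Insert it back into Lemma~\ref{l:average}, whose constant does not depend on the endpoints. Now fix $M$, and let $\chi_1\downarrow\chic$ and $\chi_2\to+\infty$. By Lemma~\ref{l:ends}, the right side of the identity tends to $8$. By monotone convergence, $\breve\Psi$ is square integrable and
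\[
\left|\int_{\chic}^{+\infty}|\breve\Psi|^2\dd\chi-8\right|\le\frac CM.\qedhere
\]
\end{proof}

\begin{remark}\label{r:sup}
The average in \eqref{eq:mean} cannot be replaced by a supremum. The supremum over $y$ of $|\partial_\kappa(\K'W)|$ has order $1/\kappa$, which is not integrable at infinity. In the arXiv version of \cite{BM25}, the remainder corresponding to the last two terms of \eqref{eq:parts} is bounded by an integrable function independent of $M$. That argument, in Section 2.10.2 there, treats $A(z_0)+\mathcal K$ as real, whereas its imaginary part is $\frac\pi2$. Lemma~\ref{l:average} shows that the stated error $O(M^{-1})$ is nevertheless correct.
\end{remark}

\end{document}
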